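\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\title[Curvature concentration in the capacity--area problem]{Concentration of Curvature on Edges\\ in the P\'olya--Szeg\H{o} Capacity--Area Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
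\begin{document}
\begin{abstract}
We study convex bodies in $\R^3$ that locally minimize the ratio of squared
Newtonian capacity to surface area. With no regularity assumption, we prove
that the mean curvature measure of such a body vanishes on the set of points
with a unique normal. Hence the Alexandrov Hessian is zero almost everywhere,
every $C^1$ patch is planar, and a piecewise $C^1$ local minimizer is a
polytope. Almost every boundary point lies in a facet or on a segment joining
two singular points. Earlier results allowed curved developable patches.
We also prove a single-point criterion for non-minimality which contains that
of R.~Zhang and N.~Zhang, and which needs neither a quadratic bound nor
homothetic level sets. The P\'olya--Szeg\H{o} conjecture itself is not settled
here.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The capacity--area conjecture}
A \emph{convex body} is a compact convex subset of $\R^3$ with nonempty
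interior. Write $S(K)$ for its surface area and $C(K)$ for its Newtonian
capacity, so that $4\pi C(K)$ is the least Dirichlet energy of a function
that equals one on $K$ and vanishes at infinity. Put
\[
 Q(K)=\frac{C(K)^2}{S(K)}.
\]
P\'olya and Szeg\H{o} \cite{PS} conjectured that
\begin{equation}\label{eq:PS}
 Q(K)\ge\frac{2}{\pi^3},
\end{equation}
the value for a flat disk whose two sides are both counted. The disk is
optimal among planar sets, and the infimum of $Q$ is attained when planar
sets are admitted \cite{CFG}. A failure of \eqref{eq:PS} would therefore
produce a minimizer with interior points. We call a convex body $K$ a
\emph{local minimizer} if $Q(K)\le Q(L)$ for all convex bodies $L$ close to
$K$ in the Hausdorff metric, and we ask what its boundary can look like.

\subsection{Earlier results}
By a second variation argument, Bucur, Fragal\`a and Lamboley \cite{BFL}
ruled out smooth patches of positive Gauss curvature. Fusco and Zhong
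\cite[Theorem~1.6]{FZ} ruled out bodies that satisfy three global conditions:
the singular points have zero length, the normals with more than one contact
point have zero length, and the faces belonging to these normals have a
closed union.

The closest work is that of R.~Zhang and N.~Zhang \cite{ZZ}. They exclude a
single boundary point at which the graph has a quadratic upper bound and a
quadratic-scale blow-up $H\circ\gamma$, where $\gamma$ is a positive convex
gauge and $H$ a positive convex profile. They deduce that the Alexandrov
Hessian of a local minimizer has rank at most one. They also point out two
limits of their construction: the level sets of the blow-up must be
homothetic, and a rank-one tangent admits no compactly supported convex
perturbation. Thus none of these results excludes a circular cylinder.

Other partial results on \eqref{eq:PS} are in \cite{FGP,Xiao,Jin}. A proof of
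\eqref{eq:PS} was announced in \cite{LXZZZ}. The later papers \cite{Jin,ZZ},
the second written by two of the same authors, still treat it as a
conjecture, and so do we. The inequality alone would not restrict local
minimizers.

For related planar problems the optimal shapes are polygons \cite{LN,LNP}.
In Newton's problem of least resistance, strict convexity was excluded in
\cite{LP}, and Plakhov \cite{Pl1,Pl2} showed that an optimal body is the
convex hull of the closure of its singular set. Theorem~\ref{thm:main}(ii)
below is a capacitary counterpart of that result. Testing a boundary point by
one inward and one outward modification is an idea used for the volume
product in \cite{RSW}.

\subsection{Main results}
Let $\reg K$ be the set of boundary points with a unique supporting plane.
The other boundary points are \emph{singular}. A \emph{facet} is a
two-dimensional face. For a Borel set $E\subset\partial K$ put
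\begin{equation}\label{eq:M}
 \mathcal M_K(E)=\int_{\Sph^2}
 \cH^1\bigl(\partial(K|\theta^\perp)\cap(E|\theta^\perp)\bigr)\dd\theta ,
\end{equation}
where the bar denotes orthogonal projection. Up to a constant factor, this is
the \emph{mean curvature measure} of $K$ \cite[Section~6.2]{SW}. On a smooth
body its density is proportional to the mean curvature. On a polytope it is
carried by the edges.

\begin{theorem}\label{thm:main}
Let $K\subset\R^3$ be a local minimizer of $Q$. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $\mathcal M_K(\reg K)=0$.
\item $\cH^2$-almost every point of $\partial K$ lies in a facet, or on a
boundary segment whose two endpoints are singular.
\end{enumerate}
\end{theorem}

Part (i) removes the absolutely continuous part and the Cantor part of the
curvature. Only its jump part can remain.

\begin{corollary}\label{cor:main}
Let $K\subset\R^3$ be a local minimizer of $Q$. Then:
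\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item The Alexandrov Hessian of $\partial K$ is zero almost everywhere.
\item Every connected relatively open set $O\subset\partial K$ with
$\cH^1(O\setminus\reg K)=0$ is planar. In particular, the singular set of $K$
has positive length.
\item If $\partial K$ is covered by the closures of finitely many connected
relatively open $C^1$ patches, then $K$ is a polytope.
\item Every nonempty relatively open subset of $\partial K$ contains a segment.
\end{enumerate}
\end{corollary}

Statement (a) lowers the almost-everywhere rank bound of \cite{ZZ} from one to
zero. Statement (b) removes two of the three hypotheses of
\cite[Theorem~1.6]{FZ} and localizes the third.

Our second theorem looks at a single point. It applies even when the nearby
curvature is carried entirely by edges.

\begin{theorem}\label{thm:point}
Let $K$ be a convex body which, near $0\in\partial K$, is the epigraph of a
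convex function $f\ge0$ with $f(0)=0$. Suppose that $r_j,h_j>0$ satisfy
$r_j\to0$ and $h_j/r_j\to0$, and that
\[
 p_j(\xi):=\frac{f(r_j\xi)}{h_j}\longrightarrow P(\xi)
 \quad\text{locally uniformly in }\R^2 .
\]
Suppose that there are numbers $0<a<b<2^{1/3}a$ such that $\{P\le a\}$ is
bounded and $P$ is not affine on any segment joining $\{P\le a\}$ to
$\{P\ge b\}$. Then $K$ is not a local minimizer of $Q$.
\end{theorem}

\begin{corollary}\label{cor:ZZ}
The levels $a,b$ exist whenever $P=H\circ\gamma$, where $\gamma$ is convex,
positively $1$-homogeneous and positive off the origin, and $H$ is a
nonlinear convex function on $[0,\infty)$ with $H(0)=0$ and $H>0$ elsewhere.
\end{corollary}
\begin{proof}
The function $H$ is strictly increasing and unbounded. Take $t>0$ in the
support of the measure $H''$, and choose $a<H(t)<b<2^{1/3}a$. Suppose that $P$
is affine on a segment from $\{P\le a\}$ to $\{P\ge b\}$. On that segment
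$\gamma=H^{-1}\circ P$ is both convex and concave, hence affine. Then $H$ is
affine near $t$, contrary to the choice of $t$.
\end{proof}

The quadratic bound assumed in \cite{ZZ} makes $H$ nonlinear. So the choice
$h_j=r_j^2$ recovers the non-minimality statement of \cite[Theorem~1.1]{ZZ}.

\subsection{The two comparisons}
To first order in the uniform norm of the gauge, capacity responds to the
displacement of each boundary point. Area responds to the displacement of
each tangent line. We cut $K$ by many planes at depth $\delta^2$, whose
normals omit bands of width comparable to $\delta$. Where the surface is
curved, the tangent lines then move less than their contact points, by an
amount of order $\delta^2$. An outward variation shows that this gain can be
offset only if the depth of the cut fails to be affine along faces. For our
cuts the depth is asymptotically affine along almost every ruling. The cuts
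run the whole length of the rulings, which is how we avoid the rank-one
obstruction of \cite{ZZ}.

Theorem~\ref{thm:point} rests on a factor of two. Cutting off a shallow cap
loses only half the area predicted by the first variation, while the change
in capacity is asymptotically linear.

\subsection{Scope}
We do not prove \eqref{eq:PS}, and we do not exclude polytopes, a question
raised in \cite{BFL}. Nor do we show that every local minimizer is a
polytope: our results still allow infinitely many edges.

\section{Preliminaries and notation}
\subsection{Gauges, faces and normals}
Except in Sections~\ref{sec:local}, \ref{sec:pointproof} and~\ref{sec:examples},
the origin is an interior point of $K$. Let $g_L$ be the gauge of a body $L$,
and put $g=g_K$. Then $L\to K$ in the Hausdorff metric exactly when
$\|g_L-g\|:=\max_{\partial K}|g_L-1|\to0$. We use the standard facts of convex
geometry in \cite{Sch}. In particular, when convex functions converge, their
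gradients converge boundedly almost everywhere on compact sets, and limits of
subgradients are subgradients.

A \emph{normal} is a boundary point $m$ of the polar body $K^\circ$. Its face
is $F_m=\{x\in K:m\cdot x=1\}$. For $x\in\partial K$ we have $x\in F_m$ exactly
when $m\in\partial g(x)$. The set $\partial g(x)$ is a point if $x\in\reg K$.
We call $x$ an \emph{edge point} if it is a segment, and a \emph{vertex}
otherwise. There are countably many vertices and facets. The map $\nabla g$ is
continuous on $\reg K$, and its values there are the \emph{regular normals}.
Note that
\begin{equation}\label{eq:extreme}
 \text{a regular normal lying in $\partial g(y)$ is an extreme point of
 $\partial g(y)$.}
\end{equation}
Indeed, if $\nabla g(x)$ is a proper convex combination of
$m_1,m_2\in K^\circ$, then $m_i\cdot x=1$, so $m_1=m_2$. For a set $Z$ of
regular normals, put
\[
 \widetilde Z=\{x\in\reg K:\nabla g(x)\in Z\}.
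\]

\subsection{Alexandrov points and normals of segments}
By Alexandrov's theorem and homogeneity, almost every $x\in\partial K$ is an
\emph{Alexandrov point}: with $m=\nabla g(x)$ and a positive semidefinite form
$A_x$,
\begin{equation}\label{eq:alex}
\begin{aligned}
 g(x+z)&=1+m\cdot z+\tfrac12A_x(z,z)+o(|z|^2),\\
 m'&=m+A_xz+o(|z|)\quad\text{for all }m'\in\partial g(x+z);
\end{aligned}
\end{equation}
see \cite[Chapter~13]{RW}. The kernel of $A_x$ contains $\spn F_m$. On the
tangent plane, $A_x$ is a positive multiple of the Alexandrov Hessian of
$\partial K$.

Fix $e\in\R^3$. On a line parallel to $e$ the function $\nabla g\cdot e$ is
monotone, with derivative $A(e,e)$ at Alexandrov points. By the
one-dimensional area formula and Fubini's theorem,
\begin{equation}\label{eq:aclaw}
 \cH^2\{x:A_x(e,e)>0,\ \nabla g(x)\cdot e\in E\}=0
 \quad\text{for every null set }E\subset\R .
\end{equation}

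The next lemma is a form of a known rectifiability result \cite{Zaj}.

\begin{lemma}\label{lem:curves}
There are countably many pairs $(e,\fm)$ with the following properties. Here
$e\in\R^3$, and $\fm$ is a locally Lipschitz curve in $\R^3$ with
$\fm(t)\cdot e=t$, which has a second-order Taylor expansion at almost every
$t$. If $F_m$ is a segment, then $m=\fm(m\cdot e)$ for a pair with
$e\notin\spn F_m$.
\end{lemma}
\begin{proof}
Let $(e,a_0,a_1)$ be a basis of rational vectors. The functions
$\Gamma_i(t)=\sup_s\{st-g(a_i+se)\}$ are finite and convex on
$(-g(-e),g(e))$. Define $\fm$ on this interval by $\fm(t)\cdot e=t$ and
$\fm(t)\cdot a_i=-\Gamma_i(t)$. It has the stated regularity.

Given a segment $F_m$, choose $e\notin\spn F_m$, and choose $a_0,a_1$ close to
two distinct relative interior points of $F_m$. Then $t=m\cdot e$ lies in the
interval, and each line $a_i+\R e$ meets the cone over $F_m$. So
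$g(a_i+se)\ge m\cdot a_i+st$, with equality for some $s$. This says that
$\Gamma_i(t)=-m\cdot a_i$.
\end{proof}

\subsection{Tangent lines and surface area}
Give the set of orthonormal pairs $(\theta,y)$ the invariant measure
$\dd\theta\dd y$, with $\theta\in\Sph^2$ and $y\in\Sph^2\cap\theta^\perp$. The
function $g_L^\theta(z)=\min_sg_L(z+s\theta)$ restricts on $\theta^\perp$ to
the gauge of $L|\theta^\perp$. Cauchy's projection formula gives
\[
 S(L)=\frac1{2\pi}\iint g_L^\theta(y)^{-2}\dd y\dd\theta .
\]
To $(\theta,y)$ associate the line $\Lambda=y/g^\theta(y)+\R\theta$, which
touches $K$. Let $\tau$ be the probability measure
$g^\theta(y)^{-2}\dd y\dd\theta/(2\pi S(K))$ on these lines. Then
\begin{equation}\label{eq:area}
 \frac{S(L)}{S(K)}=\int\Bigl(\min_\Lambda g_L\Bigr)^{-2}\dd\tau
 \ge1-2\int\Bigl(\min_\Lambda g_L-1\Bigr)\dd\tau .
\end{equation}

There are two ways to slice $\tau$. If the plane $\Pi=\spn(\theta,y)$ is
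fixed, $\Lambda$ is the supporting line of $K\cap\Pi$ with outer normal $y$.
So almost every $\Lambda$ meets $K$ in a single point $x_\Lambda$. The
distribution $\nu$ of $x_\Lambda$ is comparable to the average, over planes
$\Pi\ni0$, of the curvature measures $k_\Pi$ of the curves
$\partial K\cap\Pi$.

If instead $\theta$ is fixed, $\Lambda$ projects to a point of
$\partial(K|\theta^\perp)$, and $\dd y$ is comparable to arclength there. So
$\nu$ is comparable to $\mathcal M_K$. Moreover, for almost every $\Lambda$
the point $x_\Lambda$ is not a vertex, and $g^\theta$ is differentiable at
$x_\Lambda$. Its gradient $m_\Lambda$ lies in $\partial g(x_\Lambda)$ and is
orthogonal to $\theta$. We consider only such lines.

Let $\mathcal B\subset\reg K$ be the set of points $x$ for which, with some
constant $c$,
\begin{equation}\label{eq:B}
 g(x+z)\le1+\nabla g(x)\cdot z+c|z|^2\qquad(z\in\R^3).
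\end{equation}
It contains every Alexandrov point.

\begin{lemma}\label{lem:lines}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item For almost every $\Lambda$, the face $F_{m_\Lambda}$ is a point or a
segment, and $x_\Lambda$ lies in its relative interior.
\item The restriction of $\nu$ to $\mathcal B$ is absolutely continuous with
respect to $\cH^2$.
\item We have $A_{x_\Lambda}(\theta,\theta)>0$ for almost every line that
touches $K$ at an Alexandrov point. If $A_x\ne0$ on a set $E$ of positive
area, then $\nu(E)>0$.
\item If $L_j\to K$ and $z_j\to0$, then
$\min_\Lambda g_{L_j}\le g_{L_j}(x_\Lambda+z_j)-m_\Lambda\cdot z_j+o(|z_j|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For almost every $\theta$, no facet normal is orthogonal to $\theta$. By
Lemma~\ref{lem:curves} and Crofton's formula on the sphere, for almost every
$\theta$ only countably many normals of segments are orthogonal to $\theta$.
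The endpoints of these segments project to a countable subset of
$\partial(K|\theta^\perp)$.

(b) The measure $k_\Pi$ has finite upper density at each point of
$\mathcal B\cap\Pi$, so it is absolutely continuous on that set. A set of zero
area meets almost every $\Pi$ in a set of zero length.

(c) At an Alexandrov point, the density of $k_\Pi$ is a positive multiple of
$A_x(\theta,\theta)$, where $\theta$ is tangent to the curve. The measure
$k_\Pi$ vanishes on the set where its density is zero. If $A_x\ne0$, the
density is positive for all tangent directions but at most one. Both claims
follow by integration over $\Pi$.

(d) Any $m_j\in\partial g_{L_j}^\theta(x_\Lambda)$ tend to $m_\Lambda$, and
\[
 \min_\Lambda g_{L_j}=g_{L_j}^\theta(x_\Lambda)
 \le g_{L_j}^\theta(x_\Lambda+z_j)-m_j\cdot z_j
 \le g_{L_j}(x_\Lambda+z_j)-m_j\cdot z_j.\qedhere
\]
\end{proof}

\section{Capacitary estimates}
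\subsection{Differentiability in the uniform norm}
Let $u_L$ be the equilibrium potential of a convex body $L$, equal to one on
$L$, and let $n_L$ be the outer unit normal. We use two published facts. By
Dahlberg's theorem \cite{Dah}, $-\Delta u_L=\sigma_L\cH^2|_{\partial L}$ with
$\sigma_L\in L^2(\partial L)$ and $\sigma_L>0$ almost everywhere. Also,
Poincar\'e's identity
\begin{equation}\label{eq:poincare}
 \int_{\partial L}(x\cdot n_L)\,\sigma_L^2\dd\cH^2=4\pi C(L)
\end{equation}
holds for every convex body \cite{Jer}. Hence
\[
 \varrho=\frac{(x\cdot n_K)\,\sigma_K^2}{4\pi C(K)}\,\cH^2|_{\partial K}
\]
is a probability measure with the same null sets as surface area. The
following lemma is a uniform version of the first variation formula of
\cite{Jer}.

\begin{lemma}\label{lem:cap}
As $L\to K$,
\[
 \frac{C(L)}{C(K)}=1-\int_{\partial K}(g_L-1)\dd\varrho+o(\|g_L-g\|).
\]
\end{lemma}
\begin{proof}
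For $\omega\in\Sph^2$ put
$s_L(\omega)=\sigma_L(\omega/g_L(\omega))\,g_L(\omega)^{-3/2}$. In polar
coordinates $(x\cdot n_L)\dd\cH^2=g_L^{-3}\dd\omega$ and
$x\cdot n_L=|\nabla g_L|^{-1}$. So $\|s_L\|_{L^2(\Sph^2)}^2=4\pi C(L)$ by
\eqref{eq:poincare}, and the radial image of $-\Delta u_L$ is
$s_Lg_L^{-3/2}|\nabla g_L|\dd\omega$.

Let $L_j\to L$. Comparison with dilates of $L$ gives $C(L_j)\to C(L)$ and
$u_{L_j}\to u_L$ uniformly. Thus the measures $-\Delta u_{L_j}$ converge
weakly. The factors $g_{L_j}^{-3/2}|\nabla g_{L_j}|$ converge boundedly almost
everywhere to a positive limit, so $s_{L_j}\to s_L$ weakly in $L^2$. The norms
converge too. Therefore $L\mapsto s_L$ is continuous into $L^2(\Sph^2)$.

Let $K_t$ have gauge $g_t=(1-t)g+tg_L$. If both gauges are smooth off the
origin, Hadamard's formula gives
\[
 4\pi\bigl(C(L)-C(K)\bigr)
 =-\int_0^1\int_{\Sph^2}s_{K_t}^2\,\frac{g_L-g}{g_t}\dd\omega\dd t .
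\]
Both sides are continuous in $(K,L)$, so the identity holds for all gauges.
As $L\to K$, we have $s_{K_t}^2/g_t\to s_K^2/g$ in $L^1$, uniformly in $t$.
This proves the lemma.
\end{proof}

A local minimizer satisfies $S(L)/S(K)\le C(L)^2/C(K)^2$ for $L$ near $K$.
Combining this with \eqref{eq:area} and Lemma~\ref{lem:cap} gives the only
consequence of minimality that we need for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:star}
If $K$ is a local minimizer, then as $L\to K$,
\begin{equation}\label{eq:star}
 \int(g_L-1)\dd\varrho\le\int\Bigl(\min_\Lambda g_L-1\Bigr)\dd\tau
 +o(\|g_L-g\|).
\end{equation}
\end{proposition}

\subsection{A half-space limit}\label{sec:local}
Here $f,r_j,h_j,p_j,P$ are as in Theorem~\ref{thm:point}, and $D$ is the
planar gradient. We follow the pull-back and blow-up argument of \cite{ZZ}.
In place of the interior ball used there, we normalize the potential and
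apply the Carleson estimate.

\begin{lemma}\label{lem:local}
Suppose that $K$ is a local minimizer. After passing to a subsequence, there
is $\lambda\in[0,\infty]$ with the following property. Let convex functions
$G_j$, defined along any further subsequence, agree with $p_j$ outside a fixed
disk and converge locally uniformly to $G$. If $\int(P-G)\ne0$, then
\begin{equation}\label{eq:local}
 \frac12\int_{\R^2}\bigl(|DG|^2-|DP|^2\bigr)\le\lambda\int_{\R^2}(P-G).
\end{equation}
\end{lemma}
\begin{proof}
Put $U=1-u_K$, $c_j=U(-r_je_3)/r_j$ and $U_j(y)=U(r_jy)/(c_jr_j)$. On each
fixed ball, $U_j$ is positive and harmonic below the graph of
$f_j(\xi)=f(r_j\xi)/r_j$ and zero above it. The height and slope of $f_j$ are
$O(h_j/r_j)$ there. Since $U_j(-e_3)=1$, the Carleson estimate for Lipschitz
domains \cite{CFMS} and Harnack's inequality bound $U_j$ uniformly on compact
sets. The identity
\begin{equation}\label{eq:energy}
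 2\int\zeta|\nabla U_j|^2=\int U_j^2\,\Delta\zeta
 \qquad(\zeta\in C_c^\infty(\R^3))
\end{equation}
then bounds $U_j$ in $H^1_{\rm loc}$. Any limit vanishes for $y_3>0$, is
nonnegative and harmonic for $y_3<0$, and equals one at $-e_3$. So it is
$(-y_3)_+$. This function also satisfies \eqref{eq:energy}, so the convergence
is strong in $H^1_{\rm loc}$. Pass to a subsequence along which
\[
 \lambda_j:=\frac{S(K)}{2\pi C(K)}\,\frac{c_j^2r_j^2}{h_j}
 \longrightarrow\lambda\in[0,\infty].
\]

Replace $f(x')$ near the origin by $h_jG_j(x'/r_j)$. For large $j$ this gives a
compact, connected and locally convex set $K_j$, hence a convex body, and
$K_j\to K$. The slopes on the modified patch are $O(h_j/r_j)$, and $DG_j$,
$Dp_j$ converge boundedly almost everywhere. Thus
\begin{equation}\label{eq:localarea}
 S(K_j)-S(K)=h_j^2\Bigl(\frac12\int\bigl(|DG|^2-|DP|^2\bigr)+o(1)\Bigr).
\end{equation}

Take $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and put
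\[
 W_j(y)=(G_j-p_j)(y')\,\chi\bigl(y_3-f_j(y')\bigr)e_3,
 \qquad V_j(x)=h_jW_j(x/r_j).
\]
Then $\|DV_j\|_\infty=O(h_j/r_j)$, and $\Phi_j=\mathrm{Id}+V_j$ is a
bi-Lipschitz map taking $K$ onto $K_j$. Use $u_K\circ\Phi_j^{-1}$ as a test
function for $C(K_j)$. With $B(V)=(\operatorname{div}V)I-DV-DV^T$, a change of
variables gives
\begin{align*}
 4\pi\bigl(C(K_j)-C(K)\bigr)
 &\le\int B(V_j)\nabla U\cdot\nabla U+O\Bigl(\int|DV_j|^2|\nabla U|^2\Bigr)\\
 &=c_j^2r_j^2h_j\Bigl(\int B(W_j)\nabla U_j\cdot\nabla U_j+o(1)\Bigr).
\end{align*}
The matrices $B(W_j)$ have a common compact support and converge boundedly
almost everywhere. The $(3,3)$ entry of their limit is $(P-G)(y')\chi'(y_3)$.
So the last integral tends to $\int(P-G)$. Finally, local minimality gives
\[
 S(K_j)-S(K)\le\frac{S(K)\bigl(C(K_j)+C(K)\bigr)}{C(K)^2}
 \bigl(C(K_j)-C(K)\bigr)\le h_j^2\lambda_j\Bigl(\int(P-G)+o(1)\Bigr).
\]
Compare this with \eqref{eq:localarea}.
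\end{proof}

\section{Outward and inward perturbations}\label{sec:perturb}
In this section and the next, $K$ is a local minimizer.

\subsection{A first-order inequality}
The following inequality plays the role of the Euler--Lagrange equation
studied in \cite{FZ}.

\begin{lemma}\label{lem:FO}
Let $v:\partial K\to\R^3$ and $\Psi:\reg K\to[0,\infty)$ be Borel. Suppose that
for each regular normal $m$ there is a vector $\ell_m$ such that
\[
 \ell_m\cdot y\ge\bigl(m\cdot v(y)\bigr)_+\ \text{ on }F_m,\qquad
 \ell_m\cdot y\le\Psi(y)\ \text{ on }F_m\cap\reg K .
\]
Then $\int\bigl(m_\Lambda\cdot v(x_\Lambda)\bigr)_+\dd\tau\le\int\Psi\dd\varrho$.
\end{lemma}
\begin{proof}
By Lusin's theorem it suffices to bound the integral over
$\{x_\Lambda\in X\}$, where $X$ is compact and $v|_X$ is continuous. Put
\[
 L_t=\conv\bigl(K\cup\{y+tv(y):y\in X\}\bigr),\qquad t>0 .
\]
Then $g_{L_t}\le g$ and $\|g_{L_t}-g\|=O(t)$. If $x_\Lambda\in X$,
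Lemma~\ref{lem:lines}(d) with $z=tv(x_\Lambda)$ gives
\begin{equation}\label{eq:FO1}
 1-\min_\Lambda g_{L_t}\ge t\bigl(m_\Lambda\cdot v(x_\Lambda)\bigr)_+-o(t).
\end{equation}

Now let $x\in\reg K$, $m=\nabla g(x)$ and $\eta>0$. Put $\ell=\ell_m+\eta m$.
We claim that $(m-t\ell)\cdot z\le1$ on $L_t$ for small $t$. For $y\in K$ near
$F_m$ we have $\ell\cdot y>0$, so the claim holds at $y$. For $y\in X$ near
$X\cap F_m$ we have $m\cdot v(y)-\ell\cdot y\le-\eta/2$, so it holds at
$y+tv(y)$. At all other points of $K$ or $X$, the product $m\cdot y$ is bounded
away from one. This proves the claim. It follows that
$g_{L_t}(x)\ge(m-t\ell)\cdot x$, and hence
\begin{equation}\label{eq:FO2}
 \limsup_{t\downarrow0}\frac{1-g_{L_t}(x)}t\le\Psi(x).
\end{equation}
By \eqref{eq:star},
$\int(1-\min_\Lambda g_{L_t})\dd\tau\le\int(1-g_{L_t})\dd\varrho+o(t)$. Divide
by $t$ and apply Fatou's lemma on both sides, using \eqref{eq:FO1} and
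\eqref{eq:FO2}.
\end{proof}

\begin{lemma}\label{lem:ac}
The restriction of $\nu$ to $\reg K$ is absolutely continuous with respect to
$\cH^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lines}(b), we must show that
$\nu(\reg K\setminus\mathcal B)=0$. If not, Lemma~\ref{lem:lines}(a) gives a
compact set $X\subset\reg K\setminus\mathcal B$ with $\nu(X)>0$, each point of
which is relatively interior to its face. Let $\widehat X$ be the union of
these faces. It is compact.

Suppose that the face $F_m$ of some $x\in X$ contains a point
$x_0\in\mathcal B$. Write $x=\alpha x_0+(1-\alpha)x_1$ with $x_1\in F_m$ and
$0<\alpha\le1$. Then \eqref{eq:B} at $x_0$ gives
\[
 g(x+z)\le\alpha g(x_0+z/\alpha)+1-\alpha\le1+m\cdot z+c|z|^2/\alpha ,
\]
so $x\in\mathcal B$, which is false. Hence $\widehat X$ misses $\mathcal B$ and
has zero area.

Apply Lemma~\ref{lem:FO} with $v(y)=y\mathbf 1_X(y)$ and
$\Psi=\mathbf 1_{\widehat X}$. We take $\ell_m=m$ if $F_m$ meets $X$, and
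$\ell_m=0$ otherwise. The result is $\nu(X)\le\varrho(\widehat X)=0$, a
contradiction.
\end{proof}

\subsection{Cutting by a family of planes}
Let $Z$ be a compact set of regular normals whose faces are points or
segments. For $\eps>0$ choose any $N_\eps\subset Z$, and put
\begin{equation}\label{eq:cut}
 g_\eps(x)=\max\Bigl\{g(x),\,(1+\eps)\sup_{m\in N_\eps}m\cdot x\Bigr\},
 \qquad w_\eps=(g_\eps-1)|_{\partial K}.
\end{equation}
This is the gauge of a body obtained by cutting $K$, and
$0\le w_\eps\le\eps$. For $m\in Z$, let $\widehat w_\eps$ be the affine function
on $F_m$ that agrees with $w_\eps$ at the extreme points of $F_m$. By
convexity $w_\eps\le\widehat w_\eps$. Define the \emph{gain} of the cut by
\[
 \mathcal G_\eps=\int_{\{x_\Lambda\in\widetilde Z\}}
 \Bigl(g_\eps(x_\Lambda)-\min_\Lambda g_\eps\Bigr)\dd\tau .
\]
Its integrand is nonnegative.

\begin{lemma}\label{lem:cut}
As $\eps\downarrow0$, we have
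$\mathcal G_\eps\le\int_{\widetilde Z}(\widehat w_\eps-w_\eps)\dd\varrho+o(\eps)$.
\end{lemma}
\begin{proof}
Define a Borel field $v=v_\eps$ on $\partial K$ by three cases.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
\item If $y\in\widetilde Z$, or if $y$ is an edge point and both endpoints of
$\partial g(y)$ lie in $Z$, put $v(y)=w_\eps(y)y$.
\item If $\partial g(y)=[m_1,m_2]$ with $m_1\in Z$ and $m_2\notin Z$, let $v(y)$
be the vector in $\spn(m_1,m_2)$ with $m_1\cdot v(y)=w_\eps(y)$ and
$m_2\cdot v(y)=0$.
\item At all other points put $v(y)=0$.
\end{enumerate}
Let $m$ be a regular normal and $y\in F_m$. By \eqref{eq:extreme}, we have
$0\le m\cdot v(y)\le w_\eps(y)$ if $m\in Z$, and $m\cdot v(y)=0$ otherwise. An
affine function on $F_m$ is the restriction of a linear one. So
Lemma~\ref{lem:FO} gives
\begin{equation}\label{eq:cut1}
 \int m_\Lambda\cdot v(x_\Lambda)\dd\tau
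 \le\int_{\widetilde Z}\widehat w_\eps\dd\varrho .
\end{equation}

We next show that for each line, with $x=x_\Lambda$,
\begin{equation}\label{eq:cut2}
 \min_\Lambda g_\eps-1\le m_\Lambda\cdot v(x)+o(\eps).
\end{equation}
In case (1) we have $m_\Lambda\cdot v(x)=g_\eps(x)-1$, and there is nothing to
prove. In case (3), since $x$ is not a vertex, \eqref{eq:extreme} shows that
$Z$ misses $\partial g(x)$. By compactness, $g_\eps(x)=1$ for small $\eps$.

In case (2) put $z=-v(x)$, so that $|z|=O(\eps)$. Then
\[
 g(x+z)=1+\max\{m_1\cdot z,\,m_2\cdot z\}+o(\eps)=1+o(\eps).
\]
Fix $\eta>0$. If $m\in N_\eps$ and $|m-m_1|<\eta$, then
\[
 (1+\eps)m\cdot(x+z)\le1+w_\eps(x)+m_1\cdot z+O(\eta\eps)+O(\eps^2)
 =1+O(\eta\eps)+O(\eps^2).
\]
For $m\in Z$ with $|m-m_1|\ge\eta$, the product $m\cdot x$ is bounded away from
one, because $Z\cap\partial g(x)=\{m_1\}$. As $\eta$ is arbitrary,
$g_\eps(x+z)\le1+o(\eps)$. Now Lemma~\ref{lem:lines}(d) gives \eqref{eq:cut2}.

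The quantities $\min_\Lambda g_\eps-1$ and $m_\Lambda\cdot v(x_\Lambda)$ both
lie in $[0,\eps]$. On $\{x_\Lambda\in\widetilde Z\}$ their difference is
exactly the integrand of $\mathcal G_\eps$. Elsewhere we use \eqref{eq:cut2}
and dominated convergence. Together with \eqref{eq:star}, this yields
\[
 \int_{\widetilde Z}w_\eps\dd\varrho
 \le\int\Bigl(\min_\Lambda g_\eps-1\Bigr)\dd\tau+o(\eps)
 \le\int m_\Lambda\cdot v(x_\Lambda)\dd\tau-\mathcal G_\eps+o(\eps).
\]
The lemma follows from \eqref{eq:cut1}.
\end{proof}

\subsection{Omitting bands of normals}
Put $J=\mathbb Z+[0,\frac12]$. Given $e\in\R^3$ and $\beta,\delta>0$, we use
\eqref{eq:cut} with
\begin{equation}\label{eq:bands}
 \eps=\beta\delta^2,\qquad N_\eps=\{m\in Z:m\cdot e\in\delta J\}.
\end{equation}

\begin{lemma}\label{lem:gain}
Suppose that the lines for which $x_\Lambda\in\widetilde Z$ is an Alexandrov
point and $A_{x_\Lambda}(\theta,e)\ne0$ have positive measure. Then, for every
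sufficiently large fixed $\beta$,
\[
 \liminf_{\delta\downarrow0}\delta^{-2}\mathcal G_\eps>0 .
\]
\end{lemma}
\begin{proof}
Write $x=x_\Lambda$, $A=A_x$, $t=\nabla g(x)\cdot e$ and $\kappa=A(e,e)$. On the
given lines $\kappa>0$, since $A$ is semidefinite. Choose $R\ge1$ and a set
$\mathcal T$ of these lines, with $\tau(\mathcal T)>0$, on which
\[
 R^{-1}\le\kappa\le R,\qquad\kappa A(\theta,\theta)\le R\,A(\theta,e)^2 .
\]
By Lebesgue's theorem on lines parallel to $e$, and by Lemma~\ref{lem:ac}, we
may assume that $0$ is a density point of
$\{s:x+se\in\R_+\widetilde Z\}$. Let $\beta\ge R$.

Fix $\Lambda\in\mathcal T$. Put $d=\dist(t/\delta,J)$ and $\alpha=\frac14-d$,
and consider only those $\delta$ for which
\begin{equation}\label{eq:range}
 \frac1{16R}\le\alpha\le\frac1{8R}.
\end{equation}

We first bound $g_\eps(x)$ from below. Fix $0<\eta<\frac14$. By the density
assumption there is $s$, with $|s|=(d+\eta)/\kappa+o(1)$, such that
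$x+\delta se\in\R_+\widetilde Z$ and $t/\delta+\kappa s$ lies in $J$ at distance
$\eta+o(1)$ from its complement. Let $m'=\nabla g(x+\delta se)\in Z$. By
\eqref{eq:alex}, $m'\cdot e=t+\delta\kappa s+o(\delta)$. So $m'\in N_\eps$, and
\[
 m'\cdot x=g(x+\delta se)-\delta s\,m'\cdot e
 =1-\tfrac12\kappa s^2\delta^2+o(\delta^2).
\]
Since $\eta$ is arbitrary,
\begin{equation}\label{eq:lower}
 g_\eps(x)\ge1+\delta^2\Bigl(\beta-\frac{d^2}{2\kappa}\Bigr)-o(\delta^2).
\end{equation}

Next we move along $\Lambda$ to the middle of the omitted band. Choose $s$ with
$|s|=\alpha/|A(\theta,e)|$ such that $t_*=t/\delta+sA(\theta,e)$ is at distance
$\frac14$ from $J$. Put $z=x+\delta s\theta\in\Lambda$. For any $m'\in N_\eps$,
let $r=\pm1/(4\kappa)$ have the sign of $m'\cdot e/\delta-t_*$. Then
\eqref{eq:alex} gives, uniformly in $m'$,
\begin{align*}
 m'\cdot z&\le g(z+\delta re)-\delta r\,m'\cdot e\\
 &=g(z)+\delta^2\Bigl(r\bigl(t_*-m'\cdot e/\delta\bigr)
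   +\frac{\kappa r^2}2\Bigr)+o(\delta^2)
 \le g(z)-\frac{\delta^2}{32\kappa}+o(\delta^2).
\end{align*}
As $\beta\ge1/(32\kappa)$ and $\nabla g(x)\cdot\theta=0$, we obtain
\begin{equation}\label{eq:upper}
 \min_\Lambda g_\eps\le g_\eps(z)\le1+\delta^2\Bigl(
 \frac{s^2A(\theta,\theta)}2+\beta-\frac1{32\kappa}\Bigr)+o(\delta^2).
\end{equation}
Subtract \eqref{eq:upper} from \eqref{eq:lower}, and use
$\frac1{16}-d^2=\alpha(\frac14+d)$. Under \eqref{eq:range} this gives
\[
 \delta^{-2}\Bigl(g_\eps(x)-\min_\Lambda g_\eps\Bigr)
 \ge\frac\alpha{2\kappa}\Bigl(\frac14+d-R\alpha\Bigr)-o(1)
 \ge\frac1{256R^2}-o(1).
\]

By Lemma~\ref{lem:ac} and \eqref{eq:aclaw}, the distribution of $t$ under
$\tau|_{\mathcal T}$ is absolutely continuous. Condition \eqref{eq:range} is
periodic in $t/\delta$ and occupies the fraction $1/(8R)$ of a period. By the
Riemann--Lebesgue lemma, the measure of the lines in $\mathcal T$ that satisfy
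it tends to $\tau(\mathcal T)/(8R)$. Bounded convergence disposes of the error
terms and completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Suppose that (i) fails, so that $\nu(\reg K)>0$. By Lemmas~\ref{lem:lines}
and~\ref{lem:ac}, almost every line with a regular contact point touches $K$
at an Alexandrov point, satisfies $A_{x_\Lambda}(\theta,\theta)>0$, and has a
point or a segment as its face. We show that neither kind of face can carry
positive measure.

\subsection{Exposed points}
Suppose that the lines with one-point faces have positive measure. For one of
the coordinate vectors $e$, those with $A_{x_\Lambda}(\theta,e)\ne0$ still have
positive measure. Choose a compact set $X$ of their contact points that
carries a positive part of this measure, and put $Z=\nabla g(X)$. Then
$\widehat w_\eps=w_\eps$ on $\widetilde Z$. Lemma~\ref{lem:cut} gives
$\mathcal G_\eps=o(\eps)$, which contradicts Lemma~\ref{lem:gain}.

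\subsection{Rulings}
Suppose that the lines with segment faces have positive measure. By
Lemma~\ref{lem:curves}, there are a pair $(e,\fm)$ and a set $\mathcal T_0$ of
these lines, of positive measure, on which $m_\Lambda=\fm(m_\Lambda\cdot e)$
and $e\notin\spn F_{m_\Lambda}$. On $\mathcal T_0$ the form $A_{x_\Lambda}$ has
rank one and kernel $\spn F_{m_\Lambda}$. Hence $A_{x_\Lambda}(\theta,e)\ne0$.
By Lemma~\ref{lem:ac} and \eqref{eq:aclaw}, the distribution $\mu$ of
$m_\Lambda\cdot e$ under $\tau|_{\mathcal T_0}$ is nonzero and absolutely
continuous.

Let $T_0$ be the set of $t$ for which $\fm(t)$ is a regular normal with a
segment face, and write $F_t$ for that face. Almost every $t\in T_0$ is a
density point of $T_0$ at which $\fm$ has a second-order expansion. Fix such a
$t$ and let $y\in F_t$. The function $t'\mapsto1-\fm(t')\cdot y$ vanishes at
$t$ and is nonnegative on $T_0$. Its linear term is therefore zero, and
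\begin{equation}\label{eq:q}
 1-\fm(t')\cdot y=q_t(y)(t'-t)^2+o\bigl((t'-t)^2\bigr),
 \qquad q_t(y)=-\tfrac12\fm''(t)\cdot y\ge0 .
\end{equation}
The essential point is that $q_t$ is affine on $F_t$.

There is also $\eta(t)>0$ such that
\begin{equation}\label{eq:qlower}
 1-\fm(t')\cdot y\ge\tfrac12q_t(y)(t'-t)^2
 \qquad\bigl(y\in F_t,\ t'\in T_0,\ |t'-t|<\eta(t)\bigr).
\end{equation}
Indeed, it suffices to check the two endpoints $y$. At an endpoint the
inequality is trivial if $q_t(y)=0$, and follows from \eqref{eq:q} otherwise.

By countable decomposition and inner regularity, choose a compact set $T$ of
such parameters with $\mu(T)>0$ and the following properties:
\begin{itemize}[leftmargin=2em]
\item $\sup_{t\in T}\max_{F_t}q_t<\infty$;
\item $\operatorname{diam}T<\eta(t)$ for every $t\in T$;
\item $T$ avoids a Lebesgue null set that carries the singular part of the
distribution of $\nabla g\cdot e$ under $\varrho$.
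\end{itemize}
Put $Z=\fm(T)$ and use the cuts \eqref{eq:bands}. Since $\mu(T)>0$,
Lemma~\ref{lem:gain} applies. Fix $\beta$ large enough for that lemma and
larger than the bound on $q_t$.

Let $t$ be a density point of $T$, and put
$d_\delta=\delta^{-1}\dist(t,T\cap\delta J)$. Then
$d_\delta\le\frac14+o(1)$. We claim that for every $y\in F_t$, including the
endpoints,
\begin{equation}\label{eq:affine}
 w_\eps(y)=\delta^2\bigl(\beta-d_\delta^2\,q_t(y)\bigr)+o(\delta^2).
\end{equation}
The lower bound follows from \eqref{eq:q} at a point of $T\cap\delta J$ nearest
to $t$. If $q_t(y)=0$, the upper bound is just $w_\eps\le\eps$. If $q_t(y)>0$,
then \eqref{eq:qlower} shows that $(1+\eps)\fm(t')\cdot y>1$ is possible for
$t'\in T$ only when $|t'-t|=O(\delta)$. For these $t'$ we may use \eqref{eq:q},
and $|t'-t|\ge\delta d_\delta$ when $t'\in\delta J$. The main term of
\eqref{eq:affine} is nonnegative by the choice of $\beta$, so the claim
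follows.

That main term is affine in $y$. Hence $\widehat w_\eps-w_\eps=o(\delta^2)$ at
each point of $F_t$. By the third property of $T$, this covers
$\varrho$-almost every point of $\widetilde Z$. Dominated convergence and
Lemma~\ref{lem:cut} now give $\mathcal G_\eps=o(\delta^2)$, contrary to
Lemma~\ref{lem:gain}. This proves (i).

\subsection{Singular points on almost every face}
We show that almost every $x\in\reg K$ lies in the closed convex hull of the
singular points of $F_{\nabla g(x)}$. This implies (ii), because a segment that
contains a regular point can be singular only at its endpoints.

If $x$ does not have this property, there is a rational vector $\ell$ with
$\ell\cdot x>0$ and $\ell\cdot y<0$ for all singular $y\in F_{\nabla g(x)}$. If
such points have positive area, one vector $\ell$ serves on a compact set
$X\subset\reg K$ of positive area. Put $Z=\nabla g(X)$ and
\[
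 g_\eps(x)=\max\Bigl\{g(x),\,\max_{m\in Z}(m+\eps\ell)\cdot x\Bigr\}.
\]
Then $0\le g_\eps-1\le O(\eps)$ on $\partial K$. At a singular point $y$, either
$Z$ misses $\partial g(y)$ or $\ell\cdot y<0$. In both cases $g_\eps(y)=1$ for
small $\eps$. By (i), $\nu$ is carried by the singular points. So
\eqref{eq:star} and dominated convergence give
\[
 \eps\int_X\ell\cdot x\dd\varrho\le\int(g_\eps-1)\dd\varrho
 \le\int(g_\eps-1)\dd\nu+o(\eps)=o(\eps).
\]
The integral on the left is positive, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:point}}\label{sec:pointproof}
Suppose that $K$ is a local minimizer, and let $\lambda$ be given by
Lemma~\ref{lem:local}. Since $P(0)=0<a$ and $\{P\le a\}$ is bounded, every
sublevel set of $P$ is bounded. Put
\[
 w_t=(t-P)_+,\qquad E=\int|Dw_a|^2>0 .
\]

\subsection{Cutting the cap}
Take $G_j=\max\{p_j,a\}$. Its limit is $P+w_a$, so \eqref{eq:local} gives
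$\lambda<\infty$ and
\begin{equation}\label{eq:half}
 \lambda\int w_a\le\frac E2 .
\end{equation}

\subsection{Stretching the cap}
Choose $b<b_1<b_2<2^{1/3}a$. As in the gluing construction of \cite{ZZ}, let
$\Theta_j$ be the supremum of the affine functions that support $p_j$ at
points of the compact collar $\Sigma=\{b\le P\le b_1\}$. Then
$\Theta_j\le p_j$, with equality on $\Sigma$.

There is $c>0$ such that $\Theta_j\le p_j-c$ on $\{P\le a\}$ for all large $j$.
Otherwise a limit of supporting functions would touch $P$ both on $\Sigma$ and
on $\{P\le a\}$, and $P$ would be affine on a segment joining these sets.

Put $s=c/b_2$ and
\[
 G_j=\begin{cases}
 \max\{\Theta_j,\,p_j-s(b_2-p_j)\}&\text{on }\{P<b_1\},\\
 p_j&\text{elsewhere.}
 \end{cases}
\]
For large $j$ we have $p_j\le b_2$ on $\{P\le b_1\}$, so $G_j=p_j$ on
$\{P\ge b\}$. Thus $G_j$ is locally convex, hence convex. On $\{P\le a\}$ the
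choice of $s$ gives $p_j-G_j=s(b_2-p_j)$. A subsequence converges locally
uniformly to a convex function $G$ with
\[
 s\,w_a\le P-G\le s\,w_{b_2}.
\]
Since $\Delta P$ is a nonnegative measure,
\[
 \frac12\int\bigl(|DG|^2-|DP|^2\bigr)\ge\int DP\cdot D(G-P)
 =\int(P-G)\dd\Delta P\ge s\int w_a\dd\Delta P=sE .
\]
Therefore \eqref{eq:local} gives
\begin{equation}\label{eq:whole}
 E\le\lambda\int w_{b_2}.
\end{equation}

Put $k=b_2/a>1$. Convexity and $P(0)=0$ give $P(\xi/k)\le P(\xi)/k$, so
$w_{b_2}(\xi)\le k\,w_a(\xi/k)$. Hence $\int w_{b_2}\le k^3\int w_a$. Combining
this with \eqref{eq:half} and \eqref{eq:whole}, we get $E\le\frac12k^3E$. This
is impossible, since $k^3<2$. \qed

\section{Consequences and examples}
\subsection{Flatness away from the singular set}
\begin{proof}[Proof of Corollary~\ref{cor:main}]
Statement (a) follows from Theorem~\ref{thm:main}(i) and
Lemma~\ref{lem:lines}(c).

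For (b), almost every plane through the origin misses the $\cH^1$-null set
$O\setminus\reg K$. So $\nu(O)=0$, and for almost every $\Pi$ the arcs of
$O\cap\Pi$ are straight. Let $\mathcal C$ be an open convex cone contained in
the cone over $O$. Then $g(x+y)=g(x)+g(y)$ for almost all $x,y\in\mathcal C$,
and by continuity for all of them. Thus $g$ is linear on $\mathcal C$. Since
$O$ is connected, it lies in one plane. The whole boundary is not planar, so
the singular set has positive length.

Under the hypothesis of (c), statement (b) shows that finitely many facets
cover $\partial K$. Hence $K$ is a polytope. Statement (d) follows from
Theorem~\ref{thm:main}(ii).
\end{proof}

\subsection{Comparison with earlier criteria}\label{sec:examples}
A solid circular cylinder has no patch of positive Gauss curvature, its rims
have positive length, and no blow-up at a regular point is positive off the
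origin. So the criteria of \cite{BFL,FZ,ZZ} described in the introduction do
not apply to it. Corollary~\ref{cor:main}(b) excludes it, along with every
body that has one nonplanar $C^1$ patch. This includes a cylinder over a $C^1$
convex curve with purely singular curvature, although its Alexandrov Hessian
vanishes almost everywhere.

Theorem~\ref{thm:point} also excludes bodies to which Theorem~\ref{thm:main}
does not apply. Let $\mathcal S\subset\R^2$ be a closed set whose only
accumulation point is $0$, and suppose that
$\dist(\xi,\mathcal S)\le|\xi|/20$ for all $\xi$. Consider a body whose lower
graph near the origin is
\[
 f(\xi)=\sup_{p\in\mathcal S}\bigl(p\cdot\xi-\tfrac12|p|^2\bigr)
 =\tfrac12|\xi|^2-\tfrac12\dist(\xi,\mathcal S)^2 .
\]
This graph is locally polyhedral away from the origin. Along a subsequence,
$f(r_j\xi)/r_j^2$ converges to a function $P$ of the same form, built from a
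closed set with the same distance bound. Its level sets need not be
homothetic. A segment on which $P$ is affine lies in the Voronoi cell of one
point $p$, where $\frac{20}{21}|p|\le|\xi|\le\frac{20}{19}|p|$. So the values of
$P$ on such a segment differ by a factor of at most
$(21/19)^2(400/399)<5/4$. Theorem~\ref{thm:point} applies with $b=5a/4$.

\begin{thebibliography}{99}
\bibitem{BFL} D.~Bucur, I.~Fragal\`a and J.~Lamboley, \emph{Optimal convex
shapes for concave functionals}, ESAIM Control Optim. Calc. Var. \textbf{18}
(2012), 693--711.
\bibitem{CFMS} L.~Caffarelli, E.~Fabes, S.~Mortola and S.~Salsa,
\emph{Boundary behavior of nonnegative solutions of elliptic operators in
divergence form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.
\bibitem{CFG} G.~Crasta, I.~Fragal\`a and F.~Gazzola, \emph{On a long-standing
conjecture by P\'olya--Szeg\"o and related topics}, Z. Angew. Math. Phys.
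\textbf{56} (2005), 763--782.
\bibitem{Dah} B.~E.~J.~Dahlberg, \emph{Estimates of harmonic measure}, Arch.
Rational Mech. Anal. \textbf{65} (1977), 275--288.
\bibitem{FGP} I.~Fragal\`a, F.~Gazzola and M.~Pierre, \emph{On an isoperimetric
inequality for capacity conjectured by P\'olya and Szeg\"o}, J. Differential
Equations \textbf{250} (2011), 1500--1520.
\bibitem{FZ} N.~Fusco and X.~Zhong, \emph{On the Euler--Lagrange equation of a
functional by P\'olya and Szeg\"o}, CVGMT preprint 2675 (2015). Statement and
numbering as reported in \cite{ZZ}.
\bibitem{Jer} D.~Jerison, \emph{A Minkowski problem for electrostatic
capacity}, Acta Math. \textbf{176} (1996), 1--47.
\bibitem{Jin} X.~Jin, \emph{Curvature-based bounds for $p$-capacity and
capacity--area inequalities}, arXiv:2610.07564.
\bibitem{LP} T.~Lachand-Robert and M.~A.~Peletier, \emph{An example of
non-convex minimization and an application to Newton's problem of the body of
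least resistance}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18}
(2001), 179--198.
\bibitem{LN} J.~Lamboley and A.~Novruzi, \emph{Polygons as optimal shapes with
convexity constraint}, arXiv:0902.3062.
\bibitem{LNP} J.~Lamboley, A.~Novruzi and M.~Pierre, \emph{Regularity and
singularities of optimal convex shapes in the plane}, arXiv:1112.3054.
\bibitem{LXZZZ} Q.~Liu, J.~Xiao, N.~Zhang, R.~Zhang and B.~Zhu, \emph{A
Minkowski theory for the exterior capacitary volumes and a resolution of the
P\'olya--Szeg\"o conjecture}, arXiv:2607.02273.
\bibitem{Pl1} A.~Plakhov, \emph{Method of nose stretching in Newton's problem
of minimal resistance}, arXiv:2003.06682.
\bibitem{Pl2} A.~Plakhov, \emph{A solution to Newton's least resistance problem
is uniquely defined by its singular set}, arXiv:2109.14207.
\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in
Mathematical Physics}, Princeton University Press, 1951.
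\bibitem{RSW} S.~Reisner, C.~Sch\"utt and E.~M.~Werner, \emph{Mahler's
conjecture and curvature}, Int. Math. Res. Not. (2012), no.~1, 1--16.
\bibitem{RW} R.~T.~Rockafellar and R.~J-B~Wets, \emph{Variational Analysis},
Springer, 1998.
\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press, 2014.
\bibitem{SW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry},
Springer, 2008.
\bibitem{Xiao} J.~Xiao, \emph{P-capacity vs surface-area}, Adv. Math.
\textbf{308} (2017), 1318--1336.
\bibitem{Zaj} L.~Zaj\'i\v{c}ek, \emph{On the differentiation of convex
functions in finite and infinite dimensional spaces}, Czechoslovak Math. J.
\textbf{29} (1979), 340--348.
\bibitem{ZZ} R.~Zhang and N.~Zhang, \emph{A single-point obstruction to local
minimality in the P\'olya--Szeg\H{o} capacity--area problem},
arXiv:2611.35295.
\end{thebibliography}
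\end{document}
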